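\documentclass[11pt,a4paper,oneside,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lb}{{\boldsymbol\lambda}}
\newcommand{\Chi}{\mathsf{Chi}}
\newcommand{\pa}{\mathsf{par}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Wold-type decomposition for weighted composition operators]{Wold-type decomposition for bounded weighted composition operators and weighted shifts on directed trees}
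\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavan and Trivedi determined which left-invertible weighted shifts with positive weights on a rootless directed tree have Wold-type decomposition. We solve the same problem for every bounded weighted composition operator on the $L^2$-space of a $\sigma$-finite measure. The operator need not be left-invertible or injective, the weight may be complex and may vanish, and the measure need not be atomic. We then find, for each $m$, all directed trees on which every norm-increasing $m$-concave weighted shift has Wold-type decomposition. They are described by the divergence of a series in the gaps between the branching ancestors of a vertex.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We write $\mathbb N=\{0,1,2,\dots\}$, and $\sgn z=z/|z|$ with $\sgn 0=0$. Let $T$ be a bounded operator on a complex Hilbert space $\mathcal H$. Its \emph{hyper-range} is $T^\infty(\mathcal H)=\bigcap_n T^n\mathcal H$, and $[\ker T^*]_T$ is the smallest closed $T$-invariant subspace containing $\ker T^*$. One calls $T$ \emph{analytic} if the first space is $\{0\}$, and says that $T$ has the \emph{wandering subspace property} if the second is $\mathcal H$. As in \cite{S}, $T$ has \emph{Wold-type decomposition} if the hyper-range is closed, reduces $T$ to a unitary, and
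\[
\mathcal H=T^\infty(\mathcal H)\oplus[\ker T^*]_T .
\]
Put $\beta_m(T)=\sum_{j=0}^m(-1)^{m-j}\binom mjT^{*j}T^j$. Then $T$ is \emph{norm-increasing} if $\beta_1(T)\ge0$, \emph{$m$-concave} if $\beta_m(T)\le0$, and an \emph{$m$-isometry} if $\beta_m(T)=0$. We shall use two results of Shimorin, the second of which builds on work of Richter \cite{R}:
\begin{itemize}
\item[(S1)] the hyper-range of a norm-increasing $m$-concave operator reduces it to a unitary \cite[Proposition~3.4]{S};
\item[(S2)] every $2$-concave operator has Wold-type decomposition \cite[Theorem~3.6]{S}.
\end{itemize}

Shimorin \cite[p.~185]{S} asked whether (S2) extends to norm-increasing $m$-concave operators with $m\ge3$. This led Chavan and Trivedi \cite[Theorem~1.3]{CT} to characterize Wold-type decomposition for left-invertible weighted shifts with positive weights on a rootless directed tree, and to ask which trees could carry a counterexample. Kujur \cite{K} then showed that no tree does so for $m=3$, while the rootless quasi-Brownian tree of valency $2$ carries a $4$-isometric counterexample. Outside the class of weighted shifts, Suciu \cite{Su} found a $3$-isometric counterexample. In this paper we answer the following questions.

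\begin{question}
Which bounded weighted shifts on directed trees, and more generally which bounded weighted composition operators, have Wold-type decomposition? For a given $m$, on which trees does Shimorin's question have an affirmative answer?
\end{question}

Let $(X,\mathscr A,\mu)$ be a nonzero $\sigma$-finite measure space. Functions and sets are measurable, relations between them hold modulo null sets, and $0\cdot\infty=0$. The \emph{support} $\supp\mathcal F$ of a family of functions is the smallest set outside which each member vanishes. It is the union of countably many of the sets $\{f\ne0\}$, $f\in\mathcal F$. Let $\phi:X\to X$ and $w:X\to\mathbb C$ be such that the \emph{weighted composition operator}
\[
Cf=w\,(f\circ\phi)
\]
is well defined and bounded on $L^2(\mu)$; see \cite{BJJS} for background. After redefining $\phi$ to be the identity on $\{w=0\}$, if necessary, we have $\mu\circ\phi^{-1}\ll\mu$. For $g:X\to[0,\infty]$, the Radon--Nikodym theorem gives $\mathcal Lg:X\to[0,\infty]$ with
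\begin{equation}\label{transfer}
\int\psi\,\mathcal Lg\,d\mu=\int(\psi\circ\phi)|w|^2g\,d\mu,\qquad\psi\ge0.
\end{equation}
For a weight $u$, put $u_0=1$ and $u_n=u\,(u\circ\phi)\cdots(u\circ\phi^{n-1})$. Then $C^nf=w_n(f\circ\phi^n)$, and $C^{*n}C^n$ is multiplication by the bounded function $h_n:=\mathcal L^n1$. Note that $h_n\circ\phi^n>0$ on $\{w_n\neq0\}$. We write $h=h_1$, let $w'=w/(h\circ\phi)$ on $\{w\ne0\}$ and $w'=0$ elsewhere, and set
\[
h_{k,n}=\mathcal L^{n-k}1_{\{h_k>0\}}\quad(n\ge k\ge0),\qquad
h'_0=1,\quad h'_{n+1}=\begin{cases}h^{-2}\mathcal Lh'_n&\text{on }\{h>0\},\\ \infty&\text{on }\{h=0\}.\end{cases}
\]
If $C$ is injective, then $h_{k,n}=h_{n-k}$. If $C$ is left-invertible, then $w'$ and $h_n'$ are the analogues of $w$ and $h_n$ for the Cauchy dual $C(C^*C)^{-1}$.

Fix any probability measure $P$ equivalent to $\mu$, and let $\rho_n=d(P\circ\phi^{-n})/d\mu$, so that $0<\rho_n\circ\phi^n<\infty$. On $X_w:=\bigcap_n\{w_n\ne0\}$, define
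\begin{equation}\label{alphas}
\alpha_k=\limsup_{n\to\infty}\frac{h_{k,n}\circ\phi^n}{|w_n|^2\,(\rho_n\circ\phi^n)}\quad(k\in\mathbb N),\qquad
\alpha'=\limsup_{n\to\infty}\frac{h'_{n}\circ\phi^n}{|w'_n|^2\,(\rho_n\circ\phi^n)}.
\end{equation}
These functions depend on $w$ only through $|w|$. To account for the phase, let $\Theta$ consist of the functions $\theta$ which, for every $n$, can be written as $\theta=(\sgn w_n)(\theta_n\circ\phi^n)$, and let $Z=\supp\Theta\subseteq X_w$. If $w\ge0$, or if $\mu$ is a counting measure, then simply $Z=X_w$ (Lemma~\ref{phase}). Finally, put
\[
\Omega=\{x\in Z:\alpha_k(x)<\infty\text{ for all }k\},\qquad\Omega'=\{x\in Z:\alpha'(x)<\infty\}.
\]
Our main result reads as follows.

\begin{theorem}\label{main}
A bounded weighted composition operator $C$ has Wold-type decomposition if and only if
\begin{equation}\label{criterion}
\Omega\subseteq\Omega'\subseteq\{h=1\}.
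\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $C$ is analytic if and only if $\mu(\Omega)=0$, and $C$ has the wandering subspace property if and only if $\mu(\Omega')=0$;
\item[(ii)] if $C$ is injective, then \eqref{criterion} holds if and only if $h=1$ on $\Omega\cup\Omega'$;
\item[(iii)] if $C$ is left-invertible, then $\Omega=\{x\in Z:\alpha_0(x)<\infty\}$.
\end{itemize}
\end{theorem}

Now let $\mathcal T=(V,\mathcal E)$ be a countable rootless directed tree, with parent map $\pa$ and sets of children $\Chi(v)$ (see \cite{JJS}). The \emph{weighted shift} $S_\lb$ with complex weights $\lb=\{\lambda_v\}_{v\in V}$ is the operator $C$ on $\ell^2(V)$ with $\phi=\pa$ and $w=\lb$. It is always assumed bounded. Here $h(v)=\|S_\lb e_v\|^2$, where $\{e_v\}$ is the standard basis. As in \cite{CT}, we write $\lb'$, $\lb^{(n)}$, $\lb'^{(n)}$ for $w'$, $w_n$, $w'_n$. With $G_{v,n}=\{u:\pa^n(u)=\pa^n(v)\}$, the series introduced there is the increasing limit
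\[
\alpha_\lb(v)=\lim_{n\to\infty}\sum_{u\in G_{v,n}}\Big|\frac{\lb^{(n)}(u)}{\lb^{(n)}(v)}\Big|^2,\qquad v\in X_w,
\]
and $\alpha_{\lb'}$ is defined in the same way.

\begin{corollary}\label{cor-tree}
A bounded weighted shift $S_\lb$ with nonzero weights on a leafless rootless directed tree has Wold-type decomposition if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\alpha_\lb(v)=\infty$ for some $v\in V$, and $\alpha_{\lb'}(v)=\infty$ for all $v\in V$;
\item[(ii)] $S_\lb$ is an isometry.
\end{itemize}
\end{corollary}

\begin{remark}
For left-invertible shifts, ``some'' and ``all'' are interchangeable, and (i) is the first alternative in \cite[Theorem~1.3]{CT}. Hence the second alternative there describes exactly the non-analytic isometries. Without left-invertibility neither quantifier can be changed (Example~\ref{ex-quant}). Leaves, roots and zero weights are all covered by Theorem~\ref{main}; see Remark~\ref{leaves}.
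\end{remark}

We turn to the second question. Only leafless rootless trees matter, because a norm-increasing shift is injective and shifts on rooted trees always have Wold-type decomposition. Fix $v_0\in V$. Let $n_1<n_2<\cdots$ be the integers $n\ge1$ for which $\pa^n(v_0)$ has at least two children. For $m\ge2$, define
\begin{equation}\label{W}
W_m(\mathcal T)=\sum_{j=0}^\infty\Bigg(\sum_{2^j\le n_k<2^{j+1}}\Big(\frac{n_{k+1}-n_k}{\sqrt{n_k}}\Big)^{m-1}\Bigg)^{2/3},
\end{equation}
with $W_m(\mathcal T)=\infty$ if there are only finitely many $n_k$. A change of $v_0$ alters finitely many $n_k$ and translates the rest by a constant. Since $t\mapsto t^{2/3}$ is subadditive, this does not affect convergence.

\begin{theorem}\label{trees}
For a leafless rootless directed tree $\mathcal T$ and an integer $m\ge2$, the following are equivalent:
\begin{itemize}
\item[(i)] every norm-increasing $m$-concave weighted shift on $\mathcal T$ has Wold-type decomposition;
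\item[(ii)] every analytic norm-increasing $m$-isometric weighted shift on $\mathcal T$ with positive weights has the wandering subspace property;
\item[(iii)] $W_m(\mathcal T)=\infty$.
\end{itemize}
\end{theorem}

The series $W_3$ always diverges, and $W_4$ converges when $n_k=k$. These two cases are the results of Kujur quoted above. The first of them extends beyond trees, and the extension is used in our proof of Theorem~\ref{trees}.

\begin{theorem}\label{three}
Every norm-increasing $3$-concave weighted composition operator has Wold-type decomposition.
\end{theorem}

In \cite{CT}, the hyper-range is computed from an orthogonal basis with one vector in each generation. This has no analogue for general measures, and we determine supports instead, by means of reverse martingales (Sections~\ref{S2} and~\ref{S3}). For isometries arising in wavelet theory, reverse martingales and a coboundary condition on the weight were used earlier in \cite{BJ,BLMPR}. Analyticity of centered shifts on trees is studied in \cite{B}. Theorems~\ref{main} and~\ref{trees} are proved in Sections~\ref{S4} and~\ref{S5}, and Section~\ref{S6} contains examples. The appendix, which is independent of Sections~\ref{S2}--\ref{S6}, derives Theorem~\ref{three} from a fact about general operators.

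\section{Measure theoretic necessities}\label{S2}

We first identify $Z$ in the two basic cases.

\begin{lemma}\label{phase}
If $w\ge0$, or if $\mu$ is the counting measure on all subsets of a countable set, then $Z=X_w$.
\end{lemma}

\begin{proof}
If $w\ge0$, then $1_{X_w}=(\sgn w_n)(1_{X_w}\circ\phi^n)$ for all $n$. In the second case, let $v\in X_w$. Put $\theta^v(x)=\sgn w_j(x)/\sgn w_j(v)$ if $\phi^j(x)=\phi^j(v)$ for some $j$, and $\theta^v(x)=0$ otherwise. This does not depend on $j$, and
\[
\theta^v=\frac{\sgn w_n}{\sgn w_n(v)}\,\big(\theta^{\phi^n(v)}\circ\phi^n\big),\qquad n\in\mathbb N.
\]
Thus $\theta^v\in\Theta$ and $\theta^v(v)=1$.
\end{proof}

Let $u$ be a weight with $\sgn u=\sgn w$. We call a sequence of functions $H_n:X\to[0,\infty]$ \emph{$u$-consistent} if $0<H_0<\infty$ and, for all $n\in\mathbb N$ and $\psi\ge0$,
\[
\int(\psi\circ\phi)|u|^2H_n\,d\mu=\int\psi H_{n+1}\,d\mu\quad\text{whenever the right side is finite.}
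\]
By iteration, for $0\le j\le n$,
\begin{equation}\label{consistent}
\int(\psi\circ\phi^{n-j})|u_{n-j}|^2H_j\,d\mu=\int\psi H_n\,d\mu\quad\text{whenever the right side is finite.}
\end{equation}
Taking $j=0$ and $\psi=1_{\{H_n=0\}}$ shows that $H_n\circ\phi^n>0$ on $X_w$. The next proposition treats all the functions in \eqref{alphas} at once.

\begin{proposition}\label{key}
Let $\{H_n\}$ be $u$-consistent, and let $Y$ be the set of points of $X_w$ at which
\begin{equation}\label{quotient}
\limsup_{n\to\infty}\frac{H_n\circ\phi^n}{|u_n|^2(\rho_n\circ\phi^n)}<\infty.
\end{equation}
\begin{itemize}
\item[(i)] Suppose that for all large $n$ we have $f=u_n(g_n\circ\phi^n)$ with $\int|g_n|^2H_n\,d\mu<\infty$. Then $f$ vanishes outside $Z\cap Y$.
\item[(ii)] There are functions $\xi_n:X\to[0,\infty)$ such that $\{\xi_0>0\}=Y$ and
\[
\xi_0=|u_n|(\xi_n\circ\phi^n),\qquad\int\xi_n^2H_n\,d\mu\le1,\qquad n\in\mathbb N.
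\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Since $u_n=u_j(u_{n-j}\circ\phi^j)$, the function $f$ has the form $u_j(g_j\circ\phi^j)$ for every $j$. Hence $\sgn f\in\Theta$, and $f$ vanishes outside $Z$. By \eqref{consistent}, for large $n$,
\[
\int_{\phi^{-n}(E)}|f|^2H_0\,d\mu=\int_E|g_n|^2H_n\,d\mu,\qquad E\in\mathscr A.
\]
In particular, $|f|^2H_0/\rho_0\in L^1(P)$, and $|g_n|^2H_n=0$ on $\{\rho_n=0\}$. It follows that
\[
\mathsf E_P\big(|f|^2H_0/\rho_0\ \big|\ \phi^{-n}(\mathscr A)\big)=\big(|g_n|^2H_n/\rho_n\big)\circ\phi^n .
\]
The $\sigma$-algebras $\phi^{-n}(\mathscr A)$ decrease. By the reverse martingale theorem \cite[Section~4.7]{D}, these conditional expectations converge almost everywhere to a finite limit. On $\{f\neq0\}$ they equal $|f|^2$ times the quotient in \eqref{quotient}. Thus $\{f\ne0\}\subseteq Y$.

(ii) Let $y_n=(\rho_n/H_n)^{1/2}$ on $\{0<H_n<\infty\}$ and $y_n=0$ elsewhere. Then $\int y_n^2H_n\,d\mu\le1$. Put
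\[
\xi_j=\liminf_{n\to\infty}|u_{n-j}|\,(y_n\circ\phi^{n-j}).
\]
Fatou's lemma and \eqref{consistent} give $\int\xi_j^2H_j\,d\mu\le1$. In particular $\xi_0<\infty$. Clearly $\xi_0=|u_j|(\xi_j\circ\phi^j)$, and this persists if infinite values of $\xi_j$ are replaced by $0$. Finally, $\xi_0=0$ outside $X_w$, while on $X_w$ the upper limit in \eqref{quotient} is $\xi_0^{-2}$.
\end{proof}

\section{Structure of the hyper-range and of the wandering part}\label{S3}

Put $\mathcal N=C^\infty(L^2(\mu))$ and $\mathcal M=L^2(\mu)\ominus[\ker C^*]_C$. The main step towards Theorem~\ref{main} is the following result, which also shows that $\Omega$ and $\Omega'$ do not depend on $P$.

\begin{theorem}\label{supports}
We have $\supp\mathcal N=\Omega$ and $\supp\mathcal M=\Omega'$.
\end{theorem}

A vector $f$ is orthogonal to $C^j(\ker C^*)$ exactly when $C^{*j}f\in\overline{\ran C}$. Therefore
\begin{equation}\label{M}
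\mathcal M=\bigcap_n\mathcal M_n,\qquad\mathcal M_n:=\{f\in L^2(\mu):C^{*j}f\in\overline{\ran C}\text{ for }0\le j<n\}.
\end{equation}
The next lemma replaces Cauchy duality, which is not available here.

\begin{lemma}\label{dual}
The sequence $\{h_n'\}$ is $w'$-consistent. The space $\mathcal M_n$ consists precisely of the functions $f=w'_n(g\circ\phi^n)$ with $\int|g|^2h_n'\,d\mu<\infty$, and $C^{*n}f=g$ for every such $g$.
\end{lemma}

\begin{proof}
By \eqref{transfer},
\begin{equation}\label{dual-id}
\int(\psi\circ\phi)|w'|^2h_n'\,d\mu=\int\psi h'_{n+1}\,d\mu\quad\text{if $\psi\ge0$ vanishes on }\{h=0\}.
\end{equation}
If the right side is finite, then $\psi$ does vanish on $\{h=0\}$. This proves consistency.

The map $\psi\mapsto w(\psi\circ\phi)$ is an isometry from $L^2(h\,d\mu)$ into $L^2(\mu)$. Its range is $\overline{\ran C}$, because $L^2(\mu)$ is dense in $L^2(h\,d\mu)$. Also $C^*(w(\psi\circ\phi))=h\psi$. With $\tilde g=h\psi$, this says that
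\begin{equation}\label{range}
\overline{\ran C}=\{w'(\tilde g\circ\phi):\tilde g=0\text{ on }\{h=0\}\}\cap L^2(\mu),
\end{equation}
and that $C^*(w'(\tilde g\circ\phi))=\tilde g$ for these functions.

We now use induction on $n$, the case $n=0$ being trivial. Let $f\in\mathcal M_{n+1}$. Then $f=w_n'(g\circ\phi^n)$, where $\int|g|^2h_n'\,d\mu<\infty$ and $g=C^{*n}f\in\overline{\ran C}$. Write $g=w'(\tilde g\circ\phi)$ as in \eqref{range}. Then $f=w'_{n+1}(\tilde g\circ\phi^{n+1})$, and $\int|\tilde g|^2h'_{n+1}\,d\mu<\infty$ by \eqref{dual-id}.

Conversely, let $\int|\tilde g|^2h'_{n+1}\,d\mu<\infty$ and put $g=w'(\tilde g\circ\phi)$. By \eqref{dual-id} and the induction hypothesis, $f=w'_n(g\circ\phi^n)$ lies in $\mathcal M_n$ and $g=C^{*n}f\in L^2(\mu)$. By \eqref{range}, $f\in\mathcal M_{n+1}$ and $C^{*(n+1)}f=\tilde g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{supports}]
Apply Proposition~\ref{key} with $u=w'$ and $H_n=h_n'$. Part (i) and Lemma~\ref{dual} give $\supp\mathcal M\subseteq\Omega'$. If $\theta\in\Theta$ and $\xi_n$ are as in part (ii), then
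\[
(\sgn\theta)\,\xi_0=w_n'\cdot\big((\xi_n\sgn\theta_n)\circ\phi^n\big)\in\mathcal M_n,\qquad n\in\mathbb N.
\]
Letting $\theta$ vary, we obtain $\supp\mathcal M=\Omega'$.

Next fix $k\in\mathbb N$. Let $H_0=1/(h_k\circ\phi^k)$ on $\{w_k\ne0\}$ and $H_0=1$ elsewhere, and put $H_n=\mathcal L^nH_0$. This sequence is $w$-consistent. For $\psi\ge0$,
\[
\int\psi H_k\,d\mu=\int(\psi\circ\phi^k)|w_k|^2H_0\,d\mu=\int_{\{h_k>0\}}\psi\,d\mu .
\]
Hence $H_n=h_{k,n}\le h_{n-k}$ for $n\ge k$. If $f\in\mathcal N$, then $f=w_n(g_n\circ\phi^n)$ with $g_n\in L^2(\mu)$, and so $\int|g_n|^2H_n\,d\mu<\infty$ for $n\ge k$. By Proposition~\ref{key}(i), $f$ vanishes outside $Z\cap\{\alpha_k<\infty\}$. As $k$ is arbitrary, $\supp\mathcal N\subseteq\Omega$.

For each $k$, let $\xi_{k,n}$ be the functions given by Proposition~\ref{key}(ii) for this sequence. Choose $c_k>0$ with $P(0<\xi_{k,0}<1/c_k)\le2^{-k}$, and put $\zeta_n=\inf_kc_k\xi_{k,n}$. On $\Omega$ all the $\xi_{k,0}$ are positive, so $\zeta_0>0$ there by the Borel--Cantelli lemma. Moreover,
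\[
\zeta_0=|w_n|(\zeta_n\circ\phi^n),\qquad\int_{\{h_n>0\}}\zeta_n^2\,d\mu\le c_n^2\int\xi_{n,n}^2h_{n,n}\,d\mu\le c_n^2 .
\]
Thus $(\sgn\theta)\zeta_0=C^n(1_{\{h_n>0\}}\zeta_n\sgn\theta_n)$ for all $n$ and all $\theta\in\Theta$. These functions lie in $\mathcal N$, whence $\Omega\subseteq\supp\mathcal N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S4}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is immediate from Theorem~\ref{supports}. Suppose that $C$ has Wold-type decomposition. Then $\mathcal N=\mathcal M$, and $hf=C^*Cf=f$ for $f\in\mathcal M$. Hence $\Omega=\Omega'\subseteq\{h=1\}$.

Conversely, assume \eqref{criterion}. The space $\mathcal M$ is $C^*$-invariant. If $f\in\mathcal M$, then $C^*Cf=f$, so $Cf\in\mathcal M$ by \eqref{M}. Thus $\mathcal M$ reduces $C$ to an isometry, which is unitary since $\mathcal M\perp\ker C^*$. Taking supports in $C\mathcal M=\mathcal M$ gives
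\[
\Omega'=\{w\ne0\}\cap\phi^{-1}(\Omega').
\]
Consequently $L^2(\Omega')$ reduces $C$, and the restriction $U$ is an isometry. By \eqref{criterion}, both $\mathcal N$ and $\mathcal M$ lie in $L^2(\Omega')$. So $\mathcal N$ is the hyper-range of $U$, and $\mathcal M=L^2(\Omega')\ominus[\ker U^*]_U$. The classical Wold theorem yields $\mathcal N=\mathcal M$, as required.

For (ii), suppose that $C$ is injective and $h=1$ on $\Omega\cup\Omega'$. By injectivity, each $f\in\mathcal N$ equals $Cg$ with $g\in\mathcal N$. Then $C^*f=hg=g\in\mathcal N$. By \eqref{M}, $\mathcal N\subseteq\mathcal M$, and \eqref{criterion} follows. The converse is trivial.

For (iii), fix $k$ and choose $\delta>0$ with $\delta\le h_k\le\delta^{-1}$. Applying $\mathcal L^{n-k}$ gives $\delta h_{k,n}\le h_{0,n}\le\delta^{-1}h_{k,n}$. Hence $\alpha_k$ and $\alpha_0$ are finite on the same set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-tree}]
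First let $S_\lb$ be any injective weighted shift on a rootless tree. By Lemma~\ref{phase}, $Z=X_w$. The numbers $\rho_n(\pa^n(v))=P(G_{v,n})$ increase to a limit in $(0,1]$. Further, $h_{k,n}=h_{n-k}$, and
\[
h_n(\pa^n(v))=\sum_{u\in G_{v,n}}|\lb^{(n)}(u)|^2,\qquad h'_n(\pa^n(v))=\sum_{u\in G_{v,n}}|\lb'^{(n)}(u)|^2 .
\]
Therefore
\begin{equation}\label{tree-sets}
\begin{aligned}
\Omega&=\{v\in X_w:\alpha_\lb(\pa^k(v))<\infty\text{ for all }k\},\\
\Omega'&=\{v\in X_w:\alpha_{\lb'}(v)<\infty\}.
\end{aligned}
\end{equation}
Under the hypotheses of the corollary, $S_\lb$ is injective and $X_w=V$. The set $\Omega$ is closed under taking parents by \eqref{tree-sets}, and under taking children because $S_\lb\mathcal N\subseteq\mathcal N$. Hence $\Omega$ is $V$ or $\emptyset$, and it is empty exactly when $\alpha_\lb(v)=\infty$ for some $v$. So (i) means that $\Omega=\Omega'=\emptyset$, and each of (i) and (ii) is sufficient. Conversely, Wold-type decomposition gives $\Omega=\Omega'\subseteq\{h=1\}$, which is (i) if $\Omega=\emptyset$ and implies (ii) if $\Omega=V$.
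\end{proof}

\begin{remark}\label{leaves}
If the weights are nonzero but the tree has leaves, the same computation gives the following. We have $\alpha_k(v)<\infty$ if and only if the series $\alpha_\lb(\pa^k(v))$, restricted to vertices $u\in\pa^k(V)$, converges. We have $\alpha'(v)<\infty$ if and only if $\alpha_{\lb'}(v)<\infty$ and no leaf lies in a generation earlier than that of $v$. For a rooted tree, let $\phi$ fix the root and give the root weight $0$. Then $X_w=\emptyset$, so the shift is analytic and has the wandering subspace property (cf.\ \cite[Proposition~1.3.4]{CPT}).
\end{remark}

\section{Proof of Theorem~\ref{trees}}\label{S5}

Let $S_\lb$ have nonzero weights on a leafless rootless tree. Fix $v_0$, and put $v_n=\pa^n(v_0)$. Define the \emph{level} and the \emph{mass} of a vertex by $\lev v_0=0$, $\omega(v_0)=1$ and
\[
\lev u=\lev\pa(u)+1,\qquad\omega(u)=|\lambda_u|^2\omega(\pa(u)).
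\]
A vertex counts among its own descendants. For integers $t\ge\lev u$, let $F_u(t)$ be the total mass of the descendants of $u$ at level $t$. Thus $F_u(t)=\omega(u)\|S_\lb^{\,t-\lev u}e_u\|^2$. Write $\Delta F(t)=F(t+1)-F(t)$. The operators $\beta_m(S_\lb)$ are diagonal, so $S_\lb$ is norm-increasing, $m$-concave or $m$-isometric exactly when, for all $u$, we have $\Delta F_u\ge0$, $\Delta^mF_u\le0$ or $\Delta^mF_u=0$, respectively. Set
\[
\Phi_n=F_{v_n}(0),\qquad\pi_n=\prod_{i=1}^nh(v_i),\qquad\nu_n=\pi_n\,\omega(v_n),\qquad n\in\mathbb N .
\]
If $a_n$ is the total mass of $\Chi(v_n)\setminus\{v_{n-1}\}$, then $h(v_n)\omega(v_n)=\omega(v_{n-1})+a_n$, and so
\begin{equation}\label{nu}
\nu_n-\nu_{n-1}=\pi_{n-1}a_n,\qquad n\ge1.
\end{equation}
We need three lemmas.

\begin{lemma}\label{energy}
We have $\alpha_\lb(v_0)=\lim_n\Phi_n$ and, with $0/0=0$,
\[
\alpha_{\lb'}(v_0)\ge1+\sum_{n=1}^\infty\frac{(\nu_n-\nu_{n-1})^2}{\Phi_n-\Phi_{n-1}} .
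\]
Equality holds if, for each $n\ge1$, the product $\prod_{i=1}^nh(\pa^i(u))$ is the same for all $u\in G_{v_0,n}\setminus G_{v_0,n-1}$.
\end{lemma}

\begin{proof}
For $u\in G_{v_0,n}$ we have $\omega(u)=|\lb^{(n)}(u)/\lb^{(n)}(v_0)|^2$, which gives the first assertion. Let $\omega'$ be the mass defined by $\lb'$. Since $\sum_{u\in\Chi(x)}|\lambda_u\lambda'_u|=1$ for every $x$,
\[
\sum_{u\in G_{v_0,n}}\sqrt{\omega(u)\omega'(u)}=|\lb^{(n)}(v_0)\lb'^{(n)}(v_0)|^{-1}=\nu_n .
\]
Apply the Cauchy--Schwarz inequality on each set $G_{v_0,n}\setminus G_{v_0,n-1}$, and sum over $n$. Under the last hypothesis, $\omega'/\omega$ is constant on each of these sets, so equality holds.
\end{proof}

The second lemma is a variant of Hardy's inequality.

\begin{lemma}\label{hardy}
Assume that $\alpha_{\lb'}(v_0)<\infty$. Let $r\ge1$ and $\Psi_n=\Phi_n+n^r$. Then $\nu_n=O(\sqrt{\Psi_n})$, and the numbers
\[
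\eta_j=\max_{2^j\le n<2^{j+1}}n^{r/2}\nu_n/\Psi_n
\]
satisfy $\sum_j\eta_j^2<\infty$.
\end{lemma}

\begin{proof}
Put $\nu_{-1}=\Psi_{-1}=0$ and $d_i=(\nu_i-\nu_{i-1})^2/(\Psi_i-\Psi_{i-1})$. By Lemma~\ref{energy}, $\sum_id_i<\infty$. The Cauchy--Schwarz inequality gives
\[
\nu_n^2\le\Big(\sum_{i=0}^nd_i\sqrt{\Psi_i}\Big)\Big(\sum_{i=0}^n\frac{\Psi_i-\Psi_{i-1}}{\sqrt{\Psi_i}}\Big)\le2\sqrt{\Psi_n}\sum_{i=0}^nd_i\sqrt{\Psi_i},
\]
and the first assertion follows. Since $\Psi_n\ge\max\{\Psi_i,n^r\}$ for $i\le n$, we also get
\[
\eta_j^2\le2\sum_{i=0}^\infty d_i\min\big\{2^{(j+1)r}/\Psi_i,\ (\Psi_i/2^{jr})^{1/2}\big\}.
\]
The sum over $j$ of these minima is dominated by two geometric series, and is bounded independently of $i$.
\end{proof}

The third lemma will show that the mass must grow along a path without branching.

\begin{lemma}\label{gap}
Let $r,n,N$ be positive integers with $L:=N-n+1>r$. Let $F$ be a nondecreasing function on the integers $t\ge-N$ such that $\Delta^{r+1}F\le0$, and $\Delta^rF(t)\ge c>0$ for $-N\le t\le-n$. Then, with $D=F(-n)-F(-N)$,
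\[
F(0)+N^r\le F(-n)+K\,D\,(N/L)^r,
\]
where $K$ depends only on $r$ and $c$.
\end{lemma}

\begin{proof}
Let $s=\lfloor(L-1)/r\rfloor$, so that $L/(2r)\le s\le N$. Put $R(i)=F(-N+is)$ for $i\in\mathbb N$. A difference of step $s$ is a sum of $s$ consecutive differences of step $1$. Hence $\Delta^{r+1}R\le0$ and $\Delta^rR(0)\ge cs^r$. The values $R(0),\dots,R(r)$ lie in an interval of length $D$, so $|\Delta^lR(0)|\le2^rD$ for $1\le l\le r$. In particular,
\[
N^r\le c^{-1}2^rD\,(N/s)^r .
\]
For $i=\lceil N/s\rceil\le2N/s$, Newton's formula, whose remainder is nonpositive here, gives
\[
F(0)\le R(i)\le\sum_{l=0}^r\binom il\Delta^lR(0)\le F(-n)+r2^rD\,(2N/s)^r .
\]
Add the two estimates and use $s\ge L/(2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}]
The implication (i)$\Rightarrow$(ii) is clear. Below we write $L_k=n_{k+1}-n_k$ and $x_k=L_k/\sqrt{n_k}$, and $I_j=\{k:2^j\le n_k<2^{j+1}\}$.

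\smallskip
(iii)$\Rightarrow$(i). Let $S_\lb$ be norm-increasing and $m$-concave without Wold-type decomposition. We show that $W_m(\mathcal T)<\infty$.

\emph{Step 1: reductions.} By (S1), $h=1$ on $\Omega$. By Theorem~\ref{main}(ii) and \eqref{tree-sets}, there is $v_0\in X_w$ with $h(v_0)>1$ and $\alpha_{\lb'}(v_0)<\infty$. Take this vertex as the base in \eqref{W}. If there are only finitely many $n_k$, adjoin all powers of $2$ to them. The series \eqref{W} for the enlarged sequence diverges, so the argument below also excludes this case.

The set $X_w$ is a leafless rootless subtree, and $\ell^2(X_w)$ reduces $S_\lb$. Restricting to it changes neither $h$ nor $\alpha_{\lb'}(v_0)$. By Corollary~\ref{cor-tree}, the restriction has no Wold-type decomposition. So we may assume that all weights are nonzero. We keep the sequence $\{n_k\}$, and use only that $v_n$ has a single child when $n\ge1$ is not among the $n_k$.

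Let $r\in\mathbb N$ be least such that $S_\lb$ is $(r+1)$-concave. Then $r\le m-1$. The values $r=0,1,2$ are excluded by $h(v_0)>1$, by (S2) and by Theorem~\ref{three}, respectively. Thus $r\ge3$. Each $\Delta^rF_u$ is nonincreasing, and hence nonnegative, since otherwise $F_u(t)\to-\infty$. As $S_\lb$ is not $r$-concave, $c:=\Delta^rF_y(\lev y)>0$ for some vertex $y$. For large $N$, $y$ is a descendant of $v_N$. For $t\ge\lev y$, $F_{v_N}(t)$ is then the sum of $F_u(t)$ over the descendants $u$ of $v_N$ at the level of $y$. Therefore
\begin{equation}\label{lower}
\Delta^rF_{v_N}(t)\ge\Delta^rF_{v_N}(\lev y)\ge c,\qquad-N\le t\le\lev y .
\end{equation}

\emph{Step 2: long gaps.} Fix $k$, and let $N=n_{k+1}-1$. There is no branching at $v_n$ for $n_k<n\le N$. So $\nu_N=\nu_{n_k}$ by \eqref{nu}, $F_{v_N}(0)=\Phi_{n_k}$, and $F_{v_N}(-n_k)=\omega(v_{n_k})\le\nu_{n_k}$. Put
\[
D_k:=\omega(v_{n_k})-\omega(v_N)=\nu_{n_k}\big(\pi_{n_k}^{-1}-\pi_N^{-1}\big).
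\]
Since $\pi_n$ is nondecreasing and $\pi_0=1$, we have $\sum_kD_k/\nu_{n_k}\le1$. If $k$ is large and $L_k>r$, then \eqref{lower} and Lemma~\ref{gap} yield
\[
\Psi_{n_k}\le\nu_{n_k}+KD_k(n_{k+1}/L_k)^r,
\]
with $\Psi_n$ as in Lemma~\ref{hardy}. By that lemma, $\Psi_n/\nu_n\to\infty$. Hence
\begin{equation}\label{long}
\sum_{k:\,L_k>r}\Big(\frac{L_k}{n_{k+1}}\Big)^r\frac{\Psi_{n_k}}{\nu_{n_k}}<\infty .
\end{equation}
In particular $L_k/n_{k+1}\to0$, so we may replace $n_{k+1}$ by $n_k$ in the denominator.

\emph{Step 3: summation.} Let $\tau_j$ be the sum of $x_k^r$ over those $k\in I_j$ with $L_k>r$. By \eqref{long}, $\sum_j\tau_j/\eta_j<\infty$. By H\"older's inequality and Lemma~\ref{hardy},
\[
\sum_j\tau_j^{2/3}\le\Big(\sum_j\tau_j/\eta_j\Big)^{2/3}\Big(\sum_j\eta_j^2\Big)^{1/3}<\infty .
\]
The sum of $x_k^r$ over the remaining $k\in I_j$ is at most $r^r2^{j(1-r/2)}$, which decays geometrically because $r\ge3$. Thus $\sum_j(\sum_{k\in I_j}x_k^r)^{2/3}<\infty$. In particular $\{x_k\}$ is bounded. As $m-1\ge r$, the series \eqref{W} converges.

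\smallskip
(ii)$\Rightarrow$(iii). Assume that $W_m(\mathcal T)<\infty$; we construct a shift violating (ii). Put $r=m-1$ and $\sigma_j=\sum_{k\in I_j}x_k^r$. Then $\sum_kx_k^r<\infty$, so $\{x_k\}$ is bounded and $n_{k+1}=O(n_k)$. Also $r\ge3$, since
\[
\sum_kx_k^2\ge\sum_kL_k/n_k\ge\sum_k\log(n_{k+1}/n_k)=\infty .
\]
Set $n_0=0$ and $L_0=n_1$.

\emph{Step 1: polynomials.} Define $\gamma\in L^2(0,\infty)$ by $\gamma=\sigma_j^{1/3}2^{-jr/2}$ on $[2^{(j-1)r},2^{jr})$ for $j\in\mathbb N$, and $\gamma=0$ on $(0,2^{-r})$. For a constant $M>0$, let
\[
A_k=M\Big(1+\int_0^{n_{k+1}^r}\gamma(t)\,dt\Big),\qquad k\in\mathbb N.
\]
For $k\in I_j$ we have $A_k\ge\frac M2\sigma_j^{1/3}2^{jr/2}$, while $\sum_{k\in I_j}L_k^r\le2^{(j+1)r/2}\sigma_j$. Since $\sum_j\sigma_j^{2/3}<\infty$, a large $M$ gives the first of the estimates
\begin{equation}\label{A}
\sum_{k=0}^\infty\frac{L_k^r}{A_k}\le\frac12,\qquad\sum_{k=1}^\infty\frac{(A_k-A_{k-1})^2}{n_{k+1}^r-n_k^r}\le M^2\|\gamma\|_2^2.
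\end{equation}
The second is the Cauchy--Schwarz inequality. As $A_k$ is nondecreasing, $B_k:=A_k-\sum_{i=0}^kL_i^r\ge A_k/2$. Define
\[
p_k(t)=(t+n_{k+1})^r+B_k,\qquad q_0=p_0,\qquad q_k=p_k-p_{k-1}\quad(k\ge1).
\]
For $k\ge1$ and $s=t+n_k$,
\begin{equation}\label{q}
q_k(t)=(s+L_k)^r-s^r-L_k^r+A_k-A_{k-1},
\end{equation}
which is a nonzero polynomial in $s$ with nonnegative coefficients.

\emph{Step 2: weights.} Let $Y_0$ be the set of descendants of $v_0$. For $k\ge1$, let $Y_k$ be the set of descendants of the children of $v_{n_k}$ other than $v_{n_k-1}$. These sets partition $V\setminus\{v_n:n\ge1\}$. Since $\mathcal T$ is countable and leafless, there is a positive function $\kappa$ on $\bigcup_kY_k$ with
\[
\kappa(v_0)=1,\qquad\sum_{u\in\Chi(v_{n_k})\cap Y_k}\kappa(u)=1\quad(k\ge1),\qquad\kappa(x)=\sum_{u\in\Chi(x)}\kappa(u).
\]
Put
\[
\omega(v_n)=p_k(-n)\quad(n_k\le n<n_{k+1}),\qquad\omega(u)=\kappa(u)\,q_k(\lev u)\quad(u\in Y_k),
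\]
and $\lambda_u=(\omega(u)/\omega(\pa(u)))^{1/2}>0$. Then $\omega$ is the mass of $\lb$ up to the constant factor $p_0(0)$, which affects nothing below. Clearly $F_u=\kappa(u)q_k$ for $u\in Y_k$. Since $p_k=p_{k-1}+q_k$, induction on $n$ gives $F_{v_n}(t)=p_k(t)$ for $t\ge-n$ and $n_k\le n<n_{k+1}$.

So each $F_u$ is a nonzero polynomial of degree at most $r$, with nonnegative coefficients, in a translate of $t$ which is at least $1$ for $t\ge\lev u$. Hence $1\le h\le2^r$ and $\Delta^mF_u=0$. That is, $S_\lb$ is a bounded norm-increasing $m$-isometry.

\emph{Step 3: the two series.} We have $\alpha_\lb(v_0)=\infty$ because $p_k(0)\to\infty$. Thus $\Omega=\emptyset$, as in the proof of Corollary~\ref{cor-tree}, and $S_\lb$ is analytic. Next,
\[
\prod_{n_k\le n<n_{k+1}}h(v_n)=\frac{p_k(1-n_k)}{p_k(1-n_{k+1})}=\frac{(L_k+1)^r+B_k}{1+B_k}\le1+\frac{2^{r+1}L_k^r}{A_k},
\]
so $\{\pi_n\}$ is bounded by \eqref{A}. On each $Y_k$ the function $h$ depends only on the level, and therefore equality holds in Lemma~\ref{energy}. In view of \eqref{nu}, $\alpha_{\lb'}(v_0)$ is finite provided that
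\begin{equation}\label{cost}
\sum_{k=1}^\infty\frac{q_k(1-n_k)^2}{q_k(0)}<\infty .
\end{equation}
By \eqref{q} and $n_{k+1}=O(n_k)$, there is $\delta>0$ such that
\[
q_k(1-n_k)\le2^rL_k^{r-1}+A_k-A_{k-1},\qquad q_k(0)\ge rL_kn_k^{r-1}\ge\delta\,(n_{k+1}^r-n_k^r).
\]
As $r\ge3$, we have $L_k^{2r-3}/n_k^{r-1}\le x_k^{2r-3}=O(x_k^r)$. Together with \eqref{A}, this proves \eqref{cost}. Hence $v_0\in\Omega'$, and $S_\lb$ does not have the wandering subspace property.
\end{proof}

\section{Examples}\label{S6}

The first example shows that the criterion of \cite{CT} fails in both directions once left-invertibility is dropped.

\begin{example}\label{ex-quant}
Take a bilateral path with vertices $(0,t)$, $t\in\mathbb Z$. For each $n\ge1$, attach to $(0,-n)$ a ray with vertices $(n,t)$, $t>-n$. All edges increase $t$ by one. Fix $a>0$. For $n\ge1$, let $\lambda_{(n,t)}=a$ if $1-n<t\le0$, and $\lambda_{(n,1)}=2^{-n}$. Let all other weights be $1$. The shift is bounded and injective. At $v=(0,t)$, the $n$th ray contributes the following terms:
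\[
\begin{array}{c|cc}
&\alpha_\lb(v)&\alpha_{\lb'}(v)\\\hline
-n<t\le0&a^{2(n+t-1)}&(2/a)^{2(n+t-1)}\\
t\ge1&4^{-n}a^{2(n-1)}&4^n(2/a)^{2(n-1)}
\end{array}
\]
At any other vertex of level $t$, the two series are positive multiples of these. For $a=1$, Corollary~\ref{cor-tree} gives Wold-type decomposition, although $\alpha_\lb((0,1))<\infty$ and $S_\lb$ is not balanced (that is, $h$ is not constant on each generation). For $a=3$, there is no Wold-type decomposition, although $\alpha_\lb((0,1))=\alpha_{\lb'}((0,1))=\infty$.
\end{example}

For non-atomic measures the phase of the weight matters, so $Z$ cannot be omitted from Theorem~\ref{main}.

\begin{example}
Let $X=\{-1,1\}^{\mathbb N}$ carry the fair coin-tossing measure, and let $\phi$ be the left shift. Put $g(x)=2+x_0$ and $w=g/(g\circ\phi)$. Then $Cg=g$, so $\Omega=X$. Since $h=5/g^2\neq1$, $C$ has no Wold-type decomposition.

Now multiply $w$ by $x_0$. If $\theta\in\Theta$, then $\sgn\theta=x_0\cdots x_n\,(\sgn\theta_{n+1})\circ\phi^{n+1}$ is orthogonal to all functions of $x_0,\dots,x_{n-1}$. As $n$ is arbitrary, $\theta=0$. Thus $Z$ is null, and the new operator has Wold-type decomposition.
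\end{example}

Finally, we evaluate the test in Theorem~\ref{trees}. Every increasing sequence $\{n_k\}$ of positive integers occurs for some tree, obtained by attaching rays to a bilateral path.

\begin{example}
Let $n_k=\lfloor k^s\rfloor$ with $s\ge1$. The inner sum in \eqref{W} is comparable, for large $j$, to $2^{j((m-1)/2-(m-2)/s)}$. So the tree carries a norm-increasing $m$-concave weighted shift without Wold-type decomposition if and only if
\[
s<\frac{2(m-2)}{m-1}.
\]
For each $m\ge4$, the choice $s=2(m-3)/(m-2)$ gives a tree on which counterexamples first appear at order $m$. For $s=2$ there is no counterexample of any order, although every vertex has infinitely many branching ancestors.

The exponent $2/3$ is visible at the critical value $s=2(m-2)/(m-1)$, $m\ge4$. If $n_k=\lfloor k^s(\log k)^{-b}\rfloor$ for large $k$, the inner sum is comparable to $j^{-b(m-1)/2}$. Hence a counterexample of order $m$ exists exactly when $b>3/(m-1)$.
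\end{example}

\section*{Appendix: $3$-concave operators with commuting moments}

Since $C^*C$ and $C^{*2}C^2$ are multiplication operators, Theorem~\ref{three} follows from the next result. By \cite[Proposition~3.1]{Su}, the commutation hypothesis cannot be dropped. The proof follows the line of Richter's argument \cite{R} and of its adaptation to trees in \cite{K}.

\begin{theorem}
Let $T$ be a norm-increasing $3$-concave operator on $\mathcal H$ such that $T^*T$ commutes with $T^{*2}T^2$. Then $T$ has Wold-type decomposition.
\end{theorem}

\begin{proof}
By (S1), we may assume that $T$ is analytic. Write $Q=T^*T$ and $\beta_j=\beta_j(T)$. Then $T^*\beta_1T=\beta_1+\beta_2$ and $T^*\beta_2T\le\beta_2$. The nonnegative sequence $\|T^nx\|^2$ has nonincreasing second differences. Hence $\beta_2\ge0$ and
\begin{equation}\label{newton}
\|T^nx\|^2\le\|x\|^2+n\langle\beta_1x,x\rangle+n^2\langle\beta_2x,x\rangle,\qquad x\in\mathcal H.
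\end{equation}
Suppose that $f$ is a unit vector orthogonal to $[\ker T^*]_T$. Each $f_n=T^{*n}f$ lies in the closed space $\ran T$, so $f_n=Tg_n$ with $g_n=Q^{-1}f_{n+1}$. Put
\[
s_n=\|f_n\|^2,\qquad b_n=\langle\beta_1f_n,f_n\rangle,\qquad c_n=\langle\beta_2f_n,f_n\rangle .
\]
We have $s_n-s_{n-1}=\langle Q^{-1}\beta_1f_n,f_n\rangle\ge b_n/\|Q\|$. Thus $s_n\ge1$ and
\begin{equation}\label{telescope}
\sum_{n=1}^Nb_n\le\|Q\|s_N,\qquad\sum_{n>N}\frac{b_n}{s_n^2}\le\|Q\|\sum_{n>N}\Big(\frac1{s_{n-1}}-\frac1{s_n}\Big)\le\frac{\|Q\|}{s_N}.
\end{equation}
Since $Q\ge I$ commutes with $\beta_2$, we have $Q^{-1}\beta_2Q^{-1}\le\beta_2$. Also $b_n=\langle(\beta_1+\beta_2)g_n,g_n\rangle$. Therefore
\begin{equation}\label{cn}
c_n\le\langle\beta_2g_n,g_n\rangle\le\min\{b_n,c_{n+1}\}.
\end{equation}
Let $\varepsilon_n$ be the norm of the projection of $f$ onto $T^n\mathcal H$. By analyticity, $\varepsilon_n$ decreases to $0$. Now $s_n=\langle f,T^nf_n\rangle\le\varepsilon_n\|T^nf_n\|$. By \eqref{newton} and $s_n\ge1$, for large $n$,
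\begin{equation}\label{sn}
s_n^2\le2\varepsilon_n^2\,(nb_n+n^2c_n)\le4\varepsilon_n^2n^2b_n .
\end{equation}
The second estimate in \eqref{telescope} now gives $s_N\le4\|Q\|\varepsilon_N^2(N+1)$ for large $N$. By the first, $\sum_{n=1}^Nc_n=o(N)$. But $\{c_n\}$ is nonnegative and nondecreasing by \eqref{cn}, so it vanishes identically. Then \eqref{sn} gives $b_n/s_n^2\ge1/n$ for large $n$, which contradicts \eqref{telescope}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLMPR} L. W. Baggett, N. S. Larsen, K. D. Merrill, J. A. Packer, I. Raeburn, Generalized multiresolution analyses with given multiplicity functions, {\it J. Fourier Anal. Appl.} {\bf 15} (2009), 616--633.

\bibitem{BJ} O. Bratteli, P. E. T. Jorgensen, Isometries, shifts, Cuntz algebras and multiresolution wavelet analysis of scale $N$, {\it Integral Equations Operator Theory} {\bf 28} (1997), 382--443.

\bibitem{B} P. Budzy\'nski, Centered weighted composition operators on $L^2$-spaces revisited, arXiv:2603.03594 (2026).

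\bibitem{BJJS} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, {\it Unbounded weighted composition operators in $L^2$-spaces}, Lecture Notes in Math. {\bf 2209}, Springer, 2018.

\bibitem{CPT} S. Chavan, D. K. Pradhan, S. Trivedi, Multishifts on directed Cartesian products of rooted directed trees, {\it Dissertationes Math.} {\bf 527} (2017), 102 pp.

\bibitem{CT} S. Chavan, S. Trivedi, Wold-type decomposition for left-invertible weighted shifts on a rootless directed tree, {\it Studia Math.} {\bf 287} (2026), 205--226; arXiv:2501.01296.

\bibitem{D} R. Durrett, {\it Probability: theory and examples}, fifth edition, Cambridge University Press, 2019.

\bibitem{JJS} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Weighted shifts on directed trees, {\it Mem. Amer. Math. Soc.} {\bf 216} (2012), no.~1017.

\bibitem{K} A. Kujur, Wold-type decompositions for norm-increasing $m$-concave weighted shifts on directed trees, arXiv:2609.14662 (2026).

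\bibitem{R} S. Richter, Invariant subspaces of the Dirichlet shift, {\it J. Reine Angew. Math.} {\bf 386} (1988), 205--220.

\bibitem{S} S. Shimorin, Wold-type decompositions and wandering subspaces for operators close to isometries, {\it J. Reine Angew. Math.} {\bf 531} (2001), 147--189.

\bibitem{Su} L. Suciu, Hereditary Wold decompositions for expansive three-concave operators, arXiv:2612.08316 (2026).

\end{thebibliography}
\end{document}
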